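\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ev}{ev}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\kk{\Bbbk}
\def\OO{\mathcal{O}}
\def\al{\alpha}
\def\av{\alpha^{\vee}}
\def\la{\lambda}
\def\eps{\epsilon}
\def\Qv{Q^{\vee}}
\def\Gd{G^{\vee}}
\def\Td{T^{\vee}}
\def\Bd{B^{\vee}}
\def\Bm{B^{\vee}_-}
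\def\Ud{U^{\vee}}
\def\Um{U^{\vee}_-}
\def\UP{U^{\vee}_{P,-}}
\def\Pd{P^{\vee}}
\def\Be{B^{\vee}_{e^T}}
\def\fg{\mathfrak{g}^{\vee}}
\def\fb{\mathfrak{b}^{\vee}}
\def\ft{\mathfrak{t}^{\vee}}
\def\fp{\mathfrak{p}^{\vee}}
\def\fm{\mathfrak{m}}
\def\YP{\mathcal{Y}_P}
\def\ZP{\mathcal{Z}_P}
\def\tw{\widetilde{w}}
\def\bv{\mathbf{v}}
\def\QH{QH_T^{\bullet}(G/P)}
\def\MM{\overline{\mathcal{M}}}
\newcommand{\si}[1]{{}^{s_i}#1}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[Peterson's presentation via Seidel elements]{Peterson's presentation of quantum cohomology of $G/P$ via Seidel elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem, announced by Peterson and proved by Chow, which identifies the spectrum of the $T$-equivariant quantum cohomology of $G/P$ with a stratum of the Peterson scheme. The proof covers all $G$ and $P$, with Chow's coefficient ring and signs. The isomorphism is read off from one explicit element of the Langlands dual group, built from Seidel elements. The affine Grassmannian, the geometric Satake equivalence and the quantum Chevalley formula are not used.
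\end{abstract}
\maketitle

\section{Introduction}\label{1}

\subsection{Main results}\label{1a}
Let $T\subset B\subset P$ be a maximal torus, a Borel subgroup and a parabolic subgroup of a simple simply-connected complex group $G$. Number the simple roots $\al_1,\ldots,\al_r$ so that $\al_{k+1},\ldots,\al_r$ are those of the Levi subgroup of $P$. Let $\ell_G\in\{1,2,3\}$ be the ratio of the squared lengths of long and short coroots. We work over $\kk:=\ZZ[\ell_G^{-1}]$ and put
\[ H:=H_T^{\bullet}(\mathrm{pt}),\qquad S:=H[q_1,\ldots,q_k].\]
The symbol $[q^{-1}]$ means that $q_1,\ldots,q_k$ are inverted.

\begin{maintheorem}\label{A}
There is an isomorphism of $S$-algebras
\[\Phi:\OO(\YP)\xrightarrow{\sim}\QH .\]
It extends to an injective homomorphism $\Phi^*:\OO(\YP^*)\to\QH[q^{-1}]$, which becomes bijective when the equivariant parameters are set to zero.
\end{maintheorem}

The schemes are those of \cite{Chow}. Let $\Gd$ be the Langlands dual group scheme, with Chevalley generators $e_i\in\fg_{\av_i}$. Put $d_i:=|\av_i|^2\in\{1,\ell_G\}$ and
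\[ e^T:=e+f,\qquad e:=\sum_{i=1}^r d_ie_i,\qquad \fm:=\fb_-\oplus\bigoplus_{i=1}^r\fg_{\av_i},\]
where $f\in\ft\otimes H$ is determined by $\av_i(f)=d_i\al_i$. Let $\UP$ be the unipotent radical of the parabolic subgroup opposite to $\Pd\supset\Bd$, and let $\tw:=\dot w_P\dot w_0$ (see Section \ref{2c} for the representatives). Identify $\UP$ with a Schubert cell of $\Gd/\Bm$ by $u\mapsto u\tw\Bm$. Then
\[ \YP:=\left\{(u,h)\in\UP\times\Spec H~\middle|~(u\tw)^{-1}\cdot e^T(h)\in\fm\right\},\]
and $\YP^*\subset\YP$ is the open subscheme where $u\tw\in\Ud\Bm$. Writing $\al_{i^*}:=-w_0\al_i$, define $\overline q_1,\ldots,\overline q_r\in\OO(\YP)$ by
\[ (u\tw)^{-1}\cdot e^T\equiv\sum_{i=1}^r d_i\,\overline q_i\,e_{i^*}\pmod{\fb_-}.\]
The $S$-algebra structure is given by $q_i\mapsto\overline q_i$ for $i\leqslant k$.

To describe the localized ring, let $\Be\subset\Bd\times\Spec H$ be the centralizer of $e^T$ and put
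\[\ZP:=\Be\times_{\Gd}\Um\tw^{-1}\Bm .\]

\begin{maintheorem}\label{B}
There is an isomorphism of $H$-algebras
\[\Phi_{loc}:\OO(\ZP)\xrightarrow{\sim}\QH[q^{-1}]\]
which, for $i\leqslant k$, sends the function $\overline q_{loc,i}:(u_1\tw^{-1}tu_2,h)\mapsto\av_i(t)$ to $q_i$. Here $u_1,u_2\in\Um$ and $t\in\Td$.
\end{maintheorem}

The proof runs as follows. The Seidel elements of the cocharacters of $T$ form a point $z$ of $\Td$ with values in $\QH[q^{-1}]\otimes\QQ$. After the roots are inverted, there is a unique $n\in\Ud$ with $n\cdot f=e^T$. We study
\[ b:=nzn^{-1}.\]
An $\mathbf{SL}_2$-calculation shows that $b$ has no poles along the roots. The lowest order terms of the Seidel elements show that the flag $b^{-1}\Bm$ has no poles in $q$ and lies in $\YP$. This defines $\Phi$ over $\QQ$. Its determinant is non-zero and has degree zero, so it is bijective. Finally, if $r\geqslant2$, each side is the integral closure of $S$ in its rationalization, so the isomorphism holds over $\kk$.

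\subsection{History}\label{1h}
The presentation was announced by Peterson in his 1997 lectures \cite{Peterson}. For $P=B$ it follows from the Toda presentation \cite{CF,GK,Kim} and work of Kostant \cite{Kostant}. Further cases are due to Rietsch \cite{RietschA} (type A), Cheong \cite{Cheong} (Lagrangian and orthogonal Grassmannians), and Lam and Templier \cite{LT} (minuscule varieties). Theorem \ref{B} is the input for Rietsch's mirror isomorphism \cite{RietschM}.

Theorems \ref{A} and \ref{B} were proved by Chow \cite{Chow}, and we know of no other proof for general $G/P$. He composes Yun-Zhu's isomorphism \cite{YZ}, between $\OO(\Be)$ and the homology of the affine Grassmannian, with Peterson-Lam-Shimozono's homomorphism \cite{LS}. He then evaluates the latter on Mirkovi\'c-Vilonen cycles, using its interpretation \cite{ChowPLS} as a Seidel homomorphism for families of loops.

We use none of these results. Besides standard facts on reductive groups, commutative algebra and Gromov-Witten theory (including virtual localization \cite{GP}), we quote two theorems. One is the multiplicativity of Seidel elements, which holds for any torus action on a smooth projective variety. The other is the Kostant-Macdonald formula for the Poincar\'e polynomial of a Weyl group.

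Several of the ideas have earlier sources.
\begin{enumerate}
\item From \cite[\S3.3, \S5.2, \S6.1]{Chow} we keep the map $b\mapsto b^{-1}\Bm$ and the principle that a lower bound on the degrees of sections forces matrix coefficients to vanish. The equations in Section \ref{5a}, Lemma \ref{fibres}(1) and the inclusion in Proposition \ref{local}(1) also appear there. We prove again everything we need.
\item That quantum cohomology should live over the regular centralizer of $\Gd$ is an idea of Teleman \cite{Teleman}. It was realized in \cite{GMP,CCL} through the homology of the affine Grassmannian.
\item Proposition \ref{regular} is an instance of the description of the regular centralizer by Weyl-equivariant maps to the torus \cite{Knop,DG,BFM}; see also \cite{GG}. The element $n$ and its behaviour under the Weyl group appear in \cite{BKK}.
\item Leading terms of Seidel elements were computed by McDuff and Tolman \cite{MT}. The link between zero schemes of vector fields and the Kostant-Macdonald formula goes back to Akyildiz and Carrell \cite{AC}; see also \cite{BrC,HR}.
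\end{enumerate}
What is new here is that Seidel elements alone determine the point of $\YP$ (Proposition \ref{key}), together with the arguments for bijectivity and integrality in Section \ref{6a}.

\subsection{Example: the rank-one case}\label{1ab}
Let $G=\mathbf{SL}_2$ and $P=B$, with positive root $\al$. If $\sigma$ is the class of the point $s_1B$, then
\[ QH_T^{\bullet}(\PP^1)=H[\sigma],\qquad q=\sigma(\sigma-\al).\]
On the dual side $\fm=\fg$. Writing $u=\mat{1}{0}{c}{1}\in\mathbf{PGL}_2$, we get
\[\OO(\YP)=H[c],\qquad \overline q=c^2+\al c .\]
The Seidel element of $\av$ is $\sigma^2/q=\sigma/(\sigma-\al)$, and so
\[ z=\begin{pmatrix}\sigma&0\\0&\sigma-\al\end{pmatrix},\qquad
n=\begin{pmatrix}1&-\al^{-1}\\0&1\end{pmatrix},\qquad
b=\begin{pmatrix}\sigma&1\\0&\sigma-\al\end{pmatrix}.\]
The pole along $\al$ has cancelled. The matrix $b$ is invertible only where $q\neq0$, but the line $b^{-1}\Bm=[1:-\sigma]$ is defined everywhere. It gives the isomorphism $c\mapsto-\sigma$.

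\subsection{Organization}
Section \ref{2} fixes notation. Section \ref{3} states Seidel's theorem and computes lowest order terms. Section \ref{4} constructs $b$, and Section \ref{5} treats the Peterson schemes. Theorems \ref{A} and \ref{B} are proved in Section \ref{6}. Appendix \ref{appA} contains two elementary lemmas, and Appendix \ref{appB} a sign computation.

\section{Preliminaries}\label{2}

\subsection{Notation}\label{2a}
Let $R\supset R^+$, $W$ and $\Qv$ be the roots, the positive roots, the Weyl group and the coroot lattice of $G$. Let $w_0$ be the longest element of $W$ and $\rho$ the half-sum of $R^+$. Their analogues for the Levi subgroup of $P$ are $R_P\supset R_P^+$, $W_P$, $\Qv_P$, $w_P$ and $\rho_P$. Let $W^P$ be the set of minimal representatives of $W/W_P$, and $\omega_1,\ldots,\omega_r$ the fundamental weights. We write $\mu\leqslant\la$ if $\la-\mu$ is a sum of positive coroots. Put
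\[ R^P:=R^+\setminus R_P^+,\qquad \kappa:=\sum_{\al\in R^P}\al=2\rho-2\rho_P=\rho+w_P\rho,\qquad w:=w_Pw_0 .\]
Then
\begin{equation}\label{wR}
wR^+=R_P^+\sqcup(-R^P)\qquad\text{and}\qquad w\al_{i^*}=-w_P\al_i .
\end{equation}

A character $\chi$ of $T$ is identified with $c_1^T(\CC_\chi)$, so that $H=\kk[\omega_1,\ldots,\omega_r]$. Put $\Delta:=\prod_{\al\in R^+}\al\in H$. For a coweight $\mu$, put $q^\mu:=\prod_{i\leqslant k}q_i^{\omega_i(\mu)}$. The exponents are integers if $\mu\in\Qv$. Cohomological degrees are halved, so $\deg\omega_i=1$ and $\deg q^\mu=\kappa(\mu)$. In particular,
\begin{equation}\label{degq}
\deg q_i=1+\rho(w_P\av_i)\geqslant2 .
\end{equation}
A subscript $\QQ$ denotes extension of scalars.

\subsection{Equivariant quantum cohomology}\label{2b}
The ring $\QH$ is a graded commutative $S$-algebra. It is free on the Schubert classes, which have degrees $\ell(v)$, $v\in W^P$; see \cite{Mihalcea}. Let $\eps_v:\QH\to H$ be the ring homomorphism which sets $q=0$ and restricts to the fixed point $vP$, and let $\eps:=\eps_1$. The restrictions of the Schubert classes form a triangular matrix whose diagonal entries are products of roots. Hence
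\begin{equation}\label{loc}
(\eps_v)_v:\big(\QH/(q_1,\ldots,q_k)\big)[\Delta^{-1}]\xrightarrow{\sim}\prod_{v\in W^P}H[\Delta^{-1}].
\end{equation}
Put
\[ C:=\QH_{\QQ}.\]
By \eqref{loc}, the free $S_\QQ$-algebra $C$ has non-zero discriminant. So $C$ is reduced.

Left translation by $N_G(T)$ gives an action of $W$ on the ring $C$. It fixes the $q_i$, extends the action on $H$, and satisfies $\eps_v=v\circ\eps\circ v^{-1}$. Since $H_T^\bullet(G/P;\QQ)$ is spanned over $H_\QQ$ by $G$-equivariant classes, and these are $W$-invariant,
\begin{equation}\label{cong}
s_i(a)\equiv a\pmod{\al_i}\qquad\text{for all }a\in C[q^{-1}].
\end{equation}

\subsection{The dual group}\label{2c}
The group $\Gd$ is split and adjoint. Its torus $\Td$ has character lattice $\Qv$, and the characters of $T$ are the cocharacters of $\Td$. The opposite Borel subgroups $\Bd,\Bm$ have unipotent radicals $\Ud,\Um$. A dot denotes the adjoint action. The submodule $\fm$ is $\Bm$-stable, and $\Um$ acts trivially on $\fm/\fb_-$. As an element of $\ft\otimes H=\Hom(\Qv,H)$, the map $f$ is given by an invariant form. So it is $W$-equivariant, and $\av(f)=|\av|^2\al$ for every root $\al$.

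Let $\varphi_i:\mathbf{SL}_2\to\Gd$ be the homomorphism attached to $e_i$, and put
\[ x_i(a):=\varphi_i\mat{1}{a}{0}{1},\qquad y_i(a):=\varphi_i\mat{1}{0}{a}{1},\qquad \dot s_i:=\varphi_i\mat{0}{1}{-1}{0}.\]
For $v\in W$, let $\dot v$ be the product of the $\dot s_i$ along a reduced word of $v$. It does not depend on the word. These are the representatives used in \cite{Chow}. Both $\dot w$ and $\tw=\dot w_P\dot w_0$ represent $w$; they are compared in Lemma \ref{sign}.

If $W$ acts on a ring, and $g$ is a point of $\Gd$ or of a representation with values in that ring, then $\si{g}$ denotes the result of applying $s_i$ to the coefficients of $g$.

\section{Seidel's theorem}\label{3}

\subsection{Statement}\label{3a}
A coweight $\mu$ is a cocharacter of $T/Z(G)$, so it acts on $X:=G/P$. Define
\[ E_\mu:=\big(X\times(\CC^2\setminus0)\big)/\CC^\times,\qquad s\cdot(x,y)=(\mu(s)x,s^{-1}y).\]
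This is an $X$-bundle over $\PP^1$ on which $T$ acts fibrewise. Let $\iota:X\hookrightarrow E_\mu$ be a fibre. The $T$-fixed locus consists of the sections $\Sigma_v$ given by the points $vP$. The normal bundle of $\Sigma_1$ is
\begin{equation}\label{normal}
N=\bigoplus_{\al\in R^P}\OO(\al(\mu))\otimes\CC_{-\al}.
\end{equation}

A \emph{section class} is a class $\beta=[\Sigma_1]+\iota_*\eta$ with $\eta\in H_2(X;\ZZ)=\Qv/\Qv_P$. We put $q^\beta:=q^{\mu+\eta}$. If $\chi$ is a character of $P/Z(G)$, the line bundle on $E_\mu$ induced by $G\times_P\CC_{-\chi}$ has degree $\chi(v^{-1}\mu)$ on $\Sigma_v$ and degree $\chi(\eta)$ on $\iota_*\eta$. Hence
\begin{equation}\label{secdeg}
q^{[\Sigma_v]}=q^{v^{-1}\mu}\qquad\text{and}\qquad \langle c_1(E_\mu),\beta\rangle=2+\deg q^\beta,
\end{equation}
where the second equality comes from $\chi=\kappa$. The \emph{Seidel element} of $\mu$ is
\[ z^\mu:=\sum_\beta q^\beta z_\beta,\qquad\text{where}\quad
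\int_Xz_\beta\cup\gamma=\int_{[\MM_{0,1}(E_\mu,\beta)]^{vir}}\ev^*\iota_*\gamma
\quad\text{for all }\gamma\in H_T^\bullet(X;\QQ),\]
and $\beta$ runs over the section classes.

The virtual dimension is $\dim X+1+\deg q^\beta$, so $z^\mu$ is homogeneous of degree zero. A non-empty moduli space contains a $T$-fixed stable map, which consists of some $\Sigma_v$ together with curves in fibres. Thus
\begin{equation}\label{support}
z_\beta\neq0\quad\Longrightarrow\quad \beta=[\Sigma_v]+\iota_*\eta\ \text{ for some $v$ and some effective $\eta$}.
\end{equation}
It follows that the sum is finite and that $z^\mu\in q^\mu C[q^{-1}]$.

\begin{theorem}[{\cite{Seidel}; \cite[Corollaries 3.15, 3.16 and \S3.4]{Iritani}}]\label{seidel}
We have $z^0=1$, and $z^\mu z^\nu=z^{\mu+\nu}$ in the quantum product for all coweights $\mu,\nu$.
\end{theorem}

The equivariant statement comes from the theory of shift operators \cite{BMO,MO}. In the notation of \cite{Iritani}, our $z^\mu$ is $q^{\sigma_{\min}}$ times the value of $\mathbb S_\mu(0)1$ when the loop parameter is zero; the extra insertion of a fibre class there is removed by the divisor equation. The factor $q^{\sigma_{\min}}$ absorbs the monomial $Q^{d(k,l)}$ of \cite[Corollary 3.16]{Iritani}.

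\subsection{Symmetry and lowest order terms}\label{3b}

\begin{lemma}\label{sym}
We have $v(z^\mu)=z^{v\mu}$ for $v\in W$. Moreover, $z^{\av_i}\equiv1\pmod{\al_i}$ in $C[q^{-1}]$.
\end{lemma}
\begin{proof}
A representative of $v$ in $N_G(T)$ gives an isomorphism $E_\mu\to E_{v\mu}$ which twists the $T$-action by $v$. It takes $\Sigma_1$ to $\Sigma_v$, so it preserves $q^\beta$ by \eqref{secdeg}. This proves the first claim. Choose a coweight $\mu$ with $\al_i(\mu)=1$. By Theorem \ref{seidel}, $a:=q^{-\mu}z^\mu$ is a unit of $C[q^{-1}]$, and $a/s_i(a)=z^{\mu-s_i\mu}=z^{\av_i}$. Now apply \eqref{cong}.
\end{proof}

\begin{lemma}\label{leading}
Let $\la,\mu\in\Qv$ satisfy $v\mu\leqslant\la$ for all $v\in W$. Then $q^\la z^{-\mu}\in C$, and
\[\eps(q^\la z^{-\mu})=\begin{cases}\prod_{\al\in R^P}(-\al)^{\al(\mu)}&\text{if }\la-\mu\in\Qv_P,\\ 0&\text{otherwise.}\end{cases}\]
\end{lemma}
\begin{proof}
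The first claim follows from \eqref{secdeg} and \eqref{support}. Let $\beta$ be the section class of $E_{-\mu}$ with $q^\beta=q^{-\la}$. We must compute the integral defining $z_\beta$ when $\gamma$ is the class of the point $P\in G/P$.

A $T$-fixed stable map of class $\beta$ has no component in a fibre, since $\la-v^{-1}\mu\geqslant0$ for all $v$. So the fixed locus of $\MM_{0,1}(E_{-\mu},\beta)$ is identified by $\ev$ with the union of those $\Sigma_v$ for which $\la-v^{-1}\mu\in\Qv_P$. The class $\iota_*\gamma$ restricts to $[\mathrm{pt}]\cdot\prod_{\al\in R^P}(-\al)$ on $\Sigma_1$ and to zero on the other sections. If $\Sigma_1$ occurs, its virtual normal bundle is $H^0(N)-H^1(N)$. By \eqref{normal} for $-\mu$, this has Euler class $\prod_{\al\in R^P}(-\al)^{1-\al(\mu)}$. The virtual localization formula \cite{GP} gives the result.
\end{proof}

\section{A point of the centralizer}\label{4}

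\subsection{Diagonalizing $e^T$}\label{4a}
By Lemma \ref{conj}, there is a unique $n\in\Ud(H[\Delta^{-1}])$ with $n\cdot f=e^T$. Since $e^T(ah)=a\,\rho(a)^{-1}\cdot e^T(h)$ for $a\in\mathbb G_m$, uniqueness gives
\begin{equation}\label{nhom}
n(ah)=\rho(a)^{-1}n(h)\rho(a).
\end{equation}
Put $Y_i:=y_i(\al_i)\in\Um(H)$ and
\[ m_i:=x_i(-\al_i^{-1})\,Y_i\,x_i(-\al_i^{-1})=\varphi_i\mat{0}{-\al_i^{-1}}{\al_i}{0}.\]

\begin{lemma}\label{rankone}
We have $n=n_i\,x_i(-\al_i^{-1})$ with $n_i\in\Ud(H[\al_i/\Delta])$. Moreover, $\si{n}=Y_i\,n\,m_i^{-1}$.
\end{lemma}
\begin{proof}
Since $\av_i(f)=d_i\al_i$ and $\si{f}=\dot s_i\cdot f$, a calculation in $\mathbf{SL}_2$ gives
\[ x_i(-\al_i^{-1})\cdot f=f+d_ie_i,\qquad Y_i\cdot(f+d_ie_i)=\si{f}+d_ie_i .\]
As $Y_i$ fixes $e_j$ for $j\neq i$, we also have $Y_i\cdot e^T=\si{e^T}$.

Let $N_i\subset\Ud$ be the unipotent radical of the $i$-th minimal parabolic subgroup. By Lemma \ref{conj}, there is $n_i\in N_i(H[\al_i/\Delta])$ with $n_i\cdot(f+d_ie_i)=e^T$. This proves the first claim. Both $\si{n_i}$ and $Y_in_iY_i^{-1}$ lie in $N_i$ and take $\si{f}+d_ie_i$ to $\si{e^T}$, so they are equal by the same lemma. Therefore
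\[\si{n}=Y_in_iY_i^{-1}x_i(\al_i^{-1})=Y_i\,n\,m_i^{-1}.\qedhere\]
\end{proof}

\begin{lemma}\label{extremal}
Let $V$ be the irreducible representation of $\Gd_\QQ$ with highest weight $\la\in\Qv$, and let $\bv\in V$ be a lowest weight vector. Write $n^{-1}\bv=\sum_\mu p_\mu$ with $p_\mu$ of weight $\mu$. Then
\[ p_{w_P\la}=\prod_{\al\in R^P}(-\al)^{-\al(w_P\la)}\;\tw\bv .\]
\end{lemma}
\begin{proof}
Since $Y_i$ fixes $\bv$, Lemma \ref{rankone} gives $n^{-1}\bv=m_i^{-1}\,\si{(n^{-1}\bv)}$. We have $m_i^{-1}=\varphi_i(\diag(\al_i^{-1},\al_i))\,\dot s_i$, so
\[ p_\mu=\al_i^{-\al_i(\mu)}\,\dot s_i\,\si{p_{s_i\mu}} .\]
Starting from $p_{w_0\la}=\bv$, induction on $\ell(v)$ yields
\[ p_{vw_0\la}=\prod_{\al>0,\ v^{-1}\al<0}\al^{-\al(vw_0\la)}\;\dot v\bv .\]
For $v=w$ the product runs over $R^P$, by \eqref{wR}. Finally, $\dot w\bv=(-1)^{\kappa(w_P\la)}\tw\bv$ by Lemma \ref{sign}.
\end{proof}

\subsection{The element $b$}\label{4b}
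By Theorem \ref{seidel}, there is a point $z\in\Td(C[q^{-1}])$ with $\mu(z)=z^\mu$ for all $\mu\in\Qv$. Define
\[ b:=nzn^{-1}\in\Bd(C[q^{-1},\Delta^{-1}]).\]
It fixes $e^T$, because $z$ fixes $f$.

\begin{proposition}\label{regular}
We have $\si{b}=Y_ibY_i^{-1}$ for all $i$, and $b\in\Be(C[q^{-1}])$.
\end{proposition}
\begin{proof}
Lemma \ref{sym} gives $\si{z}=m_izm_i^{-1}$, so the first claim follows from Lemma \ref{rankone}.

For a root $\al$, put $C_\al:=C[q^{-1},\al/\Delta]$. Since $C[q^{-1}]$ is free over the factorial ring $H_\QQ$, we have $\bigcap_\al C_\al=C[q^{-1}]$. The set of roots $\al$ with $b\in\Gd(C_\al)$ is $W$-stable, by the first claim and the equality $s_iC_\al=C_{s_i\al}$. By Lemmas \ref{sym} and \ref{rankone} it contains every simple root, because
\[ b=n_i\;x_i\!\left(\frac{z^{\av_i}-1}{\al_i}\right)z\;n_i^{-1}.\]
Hence it contains all roots.
\end{proof}

\section{The Peterson schemes}\label{5}
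In this section the coefficient ring is $\kk$. Put $A:=\OO(\YP)$.

\subsection{Equations}\label{5a}
Write $u\in\UP$ as an ordered product of elements of the root subgroups of $-\av$, $\al\in R^P$, with coordinates $u_\al$. Give $u_\al$ degree $\rho(\av)$. This grading corresponds to the action $(u,h)\mapsto(\rho(a)^{-1}u\rho(a),ah)$ of $\mathbb G_m$. The $(-\av)$-component $g_\al$ of $u^{-1}\cdot e^T$ is then homogeneous of degree $1+\rho(\av)$.

The scheme $\YP$ is cut out by the components of $u^{-1}\cdot e^T$ along $w\gamma^\vee$, where $\gamma$ is positive and not simple. We sort them using \eqref{wR}. If $w\gamma\in R_P^+$, then $w\gamma$ is not simple, and the component vanishes identically because $u^{-1}\cdot e^T\in e+\fb_-$. The remaining equations are the $g_\al$ with $\al\in R^P\setminus\{w_P\al_1,\ldots,w_P\al_k\}$. Also $g_{w_P\al_i}=\pm d_i\overline q_i$ for $i\leqslant k$. Therefore
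\begin{equation}\label{pres}
A=S[u_\al:\al\in R^P]\,/\,(F_\al:\al\in R^P),
\end{equation}
where $F_\al:=g_\al\mp d_iq_i$ if $\al=w_P\al_i$ with $i\leqslant k$, and $F_\al:=g_\al$ otherwise. By \eqref{degq}, each $F_\al$ is homogeneous of degree $1+\rho(\av)$. At $q=0$ the equations say that $u^{-1}\cdot e^T\in\fp:=\Lie\Pd$.

\subsection{Properties}\label{5b}

\begin{lemma}\label{fibres}
Let $h$ be a point of $\Spec H$ with values in an algebraically closed field.
\begin{enumerate}
\item If $h=0$, the fibre of $\YP$ over $(h,0)\in\Spec S$ has $u=1$ as its only point.
\item If $\Delta(h)\neq0$, this fibre is reduced.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose $u^{-1}\cdot e\in\fp$. Write $u\in g\dot v\Pd$ with $g\in\Ud$ and $v\in W^P$. Then $g^{-1}\cdot e$ lies in $\dot v\cdot\fp$ and has a non-zero component in each simple root space. So $v^{-1}\al_i\in R^+\cup R_P$ for all $i$. As $vR_P^+\subset R^+$, every $v^{-1}\al_i$ is positive. Hence $v=1$ and $u\in\UP\cap\Pd=\{1\}$.

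(2) The fibre is open in the subscheme $\{g\Pd\mid g^{-1}\cdot e^T(h)\in\fp\}$ of $\Gd/\Pd$. Translating by $n(h)$, we may replace $e^T(h)$ by $f(h)$. On the chart $\dot v\UP\Pd/\Pd$ the condition then reads $u^{-1}\cdot f'=f'$, where $f':=\dot v^{-1}\cdot f(h)$. By Lemma \ref{conj}, this defines the reduced point $u=1$.
\end{proof}

\begin{proposition}\label{free}
The graded $S$-module $A$ is free, with a basis in degrees $\ell(v)$, $v\in W^P$.
\end{proposition}
\begin{proof}
Let $K$ be an algebraically closed field over $\kk$, and let $\overline A:=A/(\omega_1,\ldots,\omega_r,q_1,\ldots,q_k)$. In the positively graded polynomial ring $K[\omega_i,q_j,u_\al]$, the homogeneous elements $\omega_i,q_j,F_\al$ are as many as the variables. By Lemma \ref{fibres}(1), their only common zero is the origin. So they form a regular sequence in any order. By \eqref{pres}, $A\otimes K$ is therefore free over $S\otimes K$, and $\overline A\otimes K$ has Hilbert series
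\[\prod_{\al\in R^P}\frac{1-t^{1+\rho(\av)}}{1-t^{\rho(\av)}}=\sum_{v\in W^P}t^{\ell(v)}.\]
This equality is the Kostant-Macdonald formula
\[\sum_{v\in W}t^{\ell(v)}=\prod_{\al\in R^+}\frac{1-t^{1+\rho(\av)}}{1-t^{\rho(\av)}}\]
of \cite[Corollary 2.5]{Macdonald}, divided by the same formula for $W_P$.

The series does not depend on $K$. Each graded piece of $\overline A$ is thus a finitely generated module of constant fibre dimension over the principal ideal domain $\kk$, and so is free. Lift a homogeneous basis of $\overline A$ to $A$. The lifts generate $A$ over $S$ by the graded Nakayama lemma. They are linearly independent because they form a basis of $A\otimes\CC$ over $S\otimes\CC$.
\end{proof}

Let $\YP^\circ\subset\YP$ be the open subscheme where $\overline q_1,\ldots,\overline q_r$ are all invertible. A point $g$ of $\Be$ lies in $\ZP$ exactly when it has a factorization, necessarily unique,
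\begin{equation}\label{fact}
g^{-1}=u\,\tw\,t\,u',\qquad u\in\UP,\quad t\in\Td,\quad u'\in\Um .
\end{equation}

\begin{proposition}\label{local}\leavevmode
\begin{enumerate}
\item We have $\YP^\circ\subset\YP^*$, with equality over $h=0$.
\item The map $g\mapsto u$ is an isomorphism $\ZP\xrightarrow{\sim}\YP^\circ$ over $\Spec H$. Under it,
\[\overline q_i=(-w_0\av_i)(t)\qquad\text{and}\qquad\overline q_{loc,i}=(-w_0w_P\av_i)(t).\]
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Both subschemes are open, so it is enough to consider a geometric point $(u,h)$ of $\YP$. Write $u\tw\in u_+\dot v\Bm$ with $u_+\in\Ud$ and $v\in W$. The simple root components of $\dot v^{-1}u_+^{-1}\cdot e^T(h)\in\fm$ are non-zero multiples of the $\overline q_i$. If none of them vanishes, then $v\al_i>0$ for all $i$, because $u_+^{-1}\cdot e^T(h)\in\fb$. So $v=1$. Conversely, if $v=1$ and $h=0$, these components are $d_ie_i\neq0$.

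(2) We use points with values in an arbitrary $H$-algebra. From \eqref{fact} we get
\[(u\tw)^{-1}\cdot e^T=tu'\cdot e^T\in\sum_{i=1}^r d_i\,\av_i(t)\,e_i+\fb_- .\]
So $u\in\YP^\circ$, and the formula for $\overline q_i$ holds. The formula for $\overline q_{loc,i}$ follows from $g=u'^{-1}\tw^{-1}(\tw t^{-1}\tw^{-1})u^{-1}$.

Conversely, let $u\in\YP^\circ$. By (1), $u\tw\in u_+\Bm$ for a unique $u_+\in\Ud$. The element $u_+^{-1}\cdot e^T$ lies in $\fb\cap\fm$, so it equals $f+\sum_ia_ie_i$. The $a_i$ are units because the $\overline q_i$ are. The points $g\in\Bd$ with $g^{-1}\in u\tw\Bm$ are the $(u_+\tau)^{-1}$ with $\tau\in\Td$. Such a point fixes $e^T$ if and only if $\av_i(\tau)=a_i/d_i$ for all $i$. Since $\Gd$ is adjoint, there is exactly one such $\tau$.
\end{proof}

\section{Proof of main results}\label{6}

\subsection{Construction of the homomorphism}\label{6c}

\begin{proposition}\label{key}
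Over $C[q^{-1}]$ there is a factorization $b^{-1}=u\tw tu'$ as in \eqref{fact}, and:
\begin{enumerate}
\item $u\in\UP(C)$, its coordinate $u_\al$ is homogeneous of degree $\rho(\av)$, and $\eps(u)=1$;
\item $(-w_0\la)(t)=q^\la$ for all $\la\in\Qv$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\la\in\Qv$ be regular dominant, and let $V$, $\bv$ and $p_\mu$ be as in Lemma \ref{extremal}. Consider
\begin{equation}\label{xi}
\xi:=q^\la\,b^{-1}\bv=\sum_\mu(q^\la z^{-\mu})\,np_\mu .
\end{equation}
Its coefficients lie in $C[q^{-1}]$ by Proposition \ref{regular}, and in $C[\Delta^{-1}]$ by Lemma \ref{leading}. Since $C$ is free over $S_\QQ$, it follows that $\xi\in V\otimes C$.

Give the weight space $V_\mu$ degree $\rho(\mu)$. Then $n$ preserves total degree by \eqref{nhom}, and so does $z$. Hence $\xi$ is homogeneous of degree $\kappa(\la)+\rho(w_0\la)=\rho(w_P\la)$. Its component of weight $\mu$ therefore vanishes if $\rho(\mu)>\rho(w_P\la)$, and has coefficients in $\QQ$ if $\rho(\mu)=\rho(w_P\la)$.

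To find these constants, apply $\eps$ to \eqref{xi}. By Lemma \ref{leading}, only the terms with $\la-\mu\in\Qv_P$ survive. For such a weight $\mu$, the element $\la-w_P\mu\geqslant0$ lies in $\Qv_P$, and applying $w_P$ gives $\mu\geqslant w_P\la$. In the term $\mu=w_P\la$, the products in Lemmas \ref{leading} and \ref{extremal} cancel and leave $n\tw\bv$. So $\eps(\xi)$ is $\tw\bv$ plus terms of weights $>w_P\la$. Together with the previous paragraph, this gives
\begin{equation}\label{top}
\xi\in\tw\bv+\bigoplus_{\rho(\mu)<\rho(w_P\la)}V_\mu\otimes C\qquad\text{and}\qquad\eps(\xi)=\tw\bv .
\end{equation}

In particular $\xi$ vanishes nowhere, so it defines a morphism from $\Spec C$ to the space $\PP(V)$ of lines in $V$. Embed $\Gd/\Bm$ in $\PP(V)$ as the closed orbit of $[\bv]$. On the dense open subset $\Spec C[q^{-1}]$ our morphism is $b^{-1}\Bm$, so its whole image lies in $\Gd/\Bm$. A line in the cell $\Um\dot v\Bm/\Bm$ is spanned by $\dot v\bv$ plus terms of lower weight. As $\la$ is regular, \eqref{top} shows that the image lies in the cell with $v=w$. Since $C$ is reduced, the morphism factors through this cell. In other words,
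\[\xi=u\tw\bv\quad\text{for a unique }u\in\UP(C).\]
By uniqueness, the homogeneity of $\xi$ gives that of the $u_\al$, and \eqref{top} gives $\eps(u)=1$.

Over $C[q^{-1}]$ we have $b^{-1}\Bm=u\tw\Bm$. This is the required factorization, and it shows that $u$ does not depend on $\la$. Applying the factorization to $\bv$ gives $q^{-\la}\xi=(w_0\la)(t)\,\xi$. This proves (2) for regular dominant $\la$, and these generate $\Qv$.
\end{proof}

Thus $b$ is a point of $\ZP$. By Proposition \ref{local}(2), $u$ satisfies the equations of $\YP$ over $C[q^{-1}]$, and hence over the subring $C$. We obtain a graded homomorphism of $H_\QQ$-algebras
\[\Phi_\QQ:A_\QQ\to C .\]
By Propositions \ref{local}(2) and \ref{key}(2),
\begin{equation}\label{qi}
\Phi_\QQ(\overline q_i)=q^{\av_i}=\begin{cases}q_i&\text{if }i\leqslant k,\\1&\text{if }i>k.\end{cases}
\end{equation}
So $\Phi_\QQ$ is $S_\QQ$-linear.

\subsection{Proof of Theorem \ref{A}}\label{6a}

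\begin{proposition}\label{rational}
The map $\Phi_\QQ$ is bijective.
\end{proposition}
\begin{proof}
By Proposition \ref{free}, $A_\QQ$ and $C$ have homogeneous $S_\QQ$-bases in the same degrees. So $\det\Phi_\QQ$ has degree zero, that is, it is a rational number. To see that it is non-zero, it suffices to prove surjectivity after setting $q=0$ and tensoring with $\Frac H$.

For $j\leqslant k$, let $c_j:\Um\to\mathbb G_a$ be the homomorphism with $c_j(y_i(a))=\delta_{ij}a$. It is trivial on the stabilizer of $\tw\Bm$ in $\Um$, which is generated by the root subgroups of $-\av$, $\al\in R_P^+$. Proposition \ref{regular} gives $\si{u}\,\tw\Bm=Y_iu\tw\Bm$, so
\[ s_i(c_j(u))=c_j(u)+\delta_{ij}\al_i .\]
Hence $D_j:=c_j(u)+\omega_j$ is a $W$-invariant element of the image of $\Phi_\QQ$. Since $\eps(u)=1$, we get
\begin{equation}\label{div}
\eps_v(D_j)=v(\eps(D_j))=v\omega_j .
\end{equation}
The stabilizer of $\omega_1+\cdots+\omega_k$ is $W_P$. So $D:=D_1+\cdots+D_k$ takes distinct values at the fixed points. By \eqref{loc} and the Vandermonde determinant, the powers of $D$ span $C/(q_1,\ldots,q_k)$ over $\Frac H$.
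\end{proof}

\begin{proposition}\label{integral}
We have $\Phi_\QQ(A)=\QH$.
\end{proposition}
\begin{proof}
Suppose $r\geqslant2$, and let $p\nmid\ell_G$ be a prime. For each $i$ there is $j$ with $\al_i(\av_j)\in\{-1,-\ell_G\}$. So no simple root, and hence no root, vanishes modulo $p$. Choose an $\overline{\mathbb F}_p$-point $h$ with $\Delta(h)\neq0$. The finite free $S$-algebras $A$ and $\QH$ have reduced fibres over $(h,0)$, by Lemma \ref{fibres}(2) and \eqref{loc}. So their discriminants are non-zero modulo $p$. By Lemma \ref{closure}, they are the integral closures of $S$ in $A_\QQ$ and in $C$ respectively. The $S$-algebra isomorphism $\Phi_\QQ$ therefore identifies them.

Suppose $r=1$. If $P=G$, both rings equal $H$. If $P=B$, they are $H[c]$ and $H[\sigma]$, as in Section \ref{1ab}. The class $\Phi_\QQ(c)$ has degree one, and by \eqref{div} its restrictions to the two fixed points are $0$ and $-\al$. So it equals $-\sigma$.
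\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Propositions \ref{rational} and \ref{integral}, $\Phi_\QQ$ restricts to an isomorphism of $S$-algebras $\Phi:A\to\QH$. By \eqref{qi}, $\overline q_i=1$ for $i>k$, so $\OO(\YP^\circ)=A[q^{-1}]$. Using Proposition \ref{local}(1), define $\Phi^*$ to be the composition
\[\OO(\YP^*)\to\OO(\YP^\circ)=A[q^{-1}]\xrightarrow{\sim}\QH[q^{-1}].\]
The first arrow is localization at $q_1\cdots q_k$. It is injective because the affine scheme $\YP^*$ is open in $\YP$, and hence flat over $S$. It becomes an isomorphism at $h=0$ by Proposition \ref{local}(1).
\end{proof}

\subsection{Proof of Theorem \ref{B}}\label{6b}
Proposition \ref{local}(2) and Theorem \ref{A} give an isomorphism
\[\Phi_{loc}:\OO(\ZP)\simeq\OO(\YP^\circ)=A[q^{-1}]\xrightarrow{\sim}\QH[q^{-1}],\]
which is evaluation at the point $b$. By Propositions \ref{local}(2) and \ref{key}(2), it sends $\overline q_{loc,i}$ to $q^{w_P\av_i}=q_i$ for $i\leqslant k$. \qed

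\appendix
\section{Two lemmas}\label{appA}

\begin{lemma}\label{conj}
Let $N$ be the unipotent radical of a parabolic subgroup containing $\Bd$, and let $K$ be a commutative $\kk$-algebra. Let $x\in\fb\otimes K$ have $\ft$-component $x_0$, and assume that $\gamma(x_0)$ is a unit for every root $\gamma$ of $N$. Then $g\mapsto g\cdot x$ is a bijection from $N(K)$ to $x+\Lie N\otimes K$. The same holds with $\Bm$ and $\fb_-$ in place of $\Bd$ and $\fb$.
\end{lemma}
\begin{proof}
Write $g$ as an ordered product of root elements with coordinates $a_\gamma$. The $\gamma$-component of $g\cdot x-x$ is $-\gamma(x_0)a_\gamma$ plus a polynomial in the coordinates whose roots have smaller absolute height. Such a triangular system has a unique solution for every right-hand side.
\end{proof}

\begin{lemma}\label{closure}
Let $M$ be a commutative $S$-algebra which is free of finite rank. Assume that its discriminant $\delta\in S$ is non-zero modulo every prime $p\nmid\ell_G$. Then $M$ is the integral closure of $S$ in $M_\QQ$.
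\end{lemma}
\begin{proof}
The elements of $M$ are integral over $S$. Conversely, let $x\in M_\QQ$ be integral over $S$. For $m\in M$, the trace of $xm$ lies in $S_\QQ$ and is integral over $S$. As $S$ is normal, this trace lies in $S$. By Cramer's rule, each coordinate $a\in S_\QQ$ of $x$ in a basis of $M$ satisfies $\delta a\in S$. The polynomial $\delta$ is primitive over $\kk$, so $a\in S$ by Gauss's lemma.
\end{proof}

\section{Signs}\label{appB}

\begin{lemma}\label{sign}
We have $\tw=\kappa(-1)\,\dot w$, where $\kappa$ is viewed as a cocharacter of $\Td$.
\end{lemma}
\begin{proof}
Lengths add in $w_0=w_Pw$, so $\tw=\dot w_P^2\dot w$. We have $\dot s_i^2=\al_i(-1)$. By induction on the length, a reduced word $v=s_{i_1}\cdots s_{i_m}$ satisfies
\[\dot s_{i_1}\cdots\dot s_{i_m}\dot s_{i_m}\cdots\dot s_{i_1}=\prod_{\al>0,\ v^{-1}\al<0}\al(-1).\]
For the involution $v=w_P$, this reads $\dot w_P^2=(2\rho_P)(-1)$. Since $\rho$ is a cocharacter of $\Td$, we have $(2\rho)(-1)=1$. Hence $(2\rho_P)(-1)=\kappa(-1)$.
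\end{proof}

\end{document}
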